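\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\bar\partial}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sE}{\mathcal{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Positive bisectional curvature, vanishing orders, and Ricci mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Datar, Pingali and Seshadri that the top power of the Ricci form is integrable on a complete noncompact K\"ahler manifold with positive bisectional curvature. It suffices for the curvature to be nonnegative everywhere and positive at one point. The proof uses no Monge-Amp\`ere theory. Instead, we bound the vanishing order of $L^2$ pluri-anticanonical sections by means of the second variation formula and H\"ormander's estimate.
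\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In search of a higher-dimensional Cohn-Vossen inequality, and following Yau \cite{Yau}, Yang \cite{Yang} asked whether
$$\int_X\Ric_\omega^n<\infty$$
on every complete noncompact K\"ahler $n$-manifold $(X,\omega)$ with nonnegative holomorphic bisectional curvature, a condition we write as $BK\geq0$.

Datar, Pingali and Seshadri proved this first for positive sectional curvature \cite{DPS1,DPS2}, and then for $BK>0$ \cite[Theorem 1.1]{DPS3}. According to Liu and Zhu \cite{LZ}, positive Ricci curvature is not enough. This paper gives a simpler proof of the theorem in \cite{DPS3}, under a slightly weaker hypothesis.

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a complete noncompact K\"ahler $n$-manifold with $BK\geq0$ everywhere and $BK>0$ at some point $o$. Then
$$\int_X\Ric_\omega^n<\infty.$$
\end{theorem}

The topological consequence drawn in \cite{DPS3} carries over.

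\begin{theorem}\label{thm:pi1}
Under the hypotheses of Theorem \ref{thm:main}, $\pi_1(X)$ is finite.
\end{theorem}

To see this, note that the Ricci mass $\int_X\Ric_\omega^n$ is positive. The mass of the universal cover is $|\pi_1(X)|$ times as large, and is finite by Theorem \ref{thm:main}.

Let us describe the proof of Theorem \ref{thm:main}. For $k\geq1$, let $\sH_k$ be the space of holomorphic sections of $K_X^{-k}$ that are square integrable with respect to $\omega$. The Ricci mass is controlled by the size of these spaces.

\begin{prop}\label{prop:mass}
If $(X,\omega)$ is a complete K\"ahler $n$-manifold with $\Ric_\omega\geq0$, then
$$\int_X\Ric_\omega^n\leq(2\pi)^n\,n!\,\liminf_{k\to\infty}\frac{\dim\sH_k}{k^n}.$$
\end{prop}

Inequalities of this kind are standard (cf.\ Nadel and Tsuji \cite{NTs}). We include a proof by Tian's peak sections \cite{Tian}. The new ingredient is the following estimate.

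\begin{theorem}\label{thm:order}
Under the hypotheses of Theorem \ref{thm:main}, there is an integer $N$ such that
$$\ord_o\sigma<N(k+1)$$
for every $k\geq1$ and every nonzero $\sigma\in\sH_k$.
\end{theorem}

Thus an element of $\sH_k$ is determined by its $N(k+1)$-jet at $o$, and $\dim\sH_k\leq\binom{N(k+1)+n}{n}$. Proposition \ref{prop:mass} then gives $\int_X\Ric_\omega^n\leq(2\pi N)^n$, which proves Theorem \ref{thm:main}.

The idea behind Theorem \ref{thm:order} is that a section of high order would let us slow the growth of plurisubharmonic (psh) functions indefinitely. A suitably normalised psh function $v$ yields a holomorphic $n$-form $s$ with $|s|^2$ growing at most like $e^{qv}$. Thanks to the curvature hypothesis, $q$ does not depend on $v$. If $\sigma\in\sH_k$ vanishes to order $m\gg qk$, then $\sigma s^k$ is a holomorphic function, and $\frac1m\log|\sigma s^k|$ gives a new normalised psh function with only a fraction of the growth of $v$. Starting from a Busemann function and repeating, we reach a contradiction.

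The proof in \cite{DPS3} has two parts. First, a Lipschitz psh weight of finite Monge-Amp\`ere mass is obtained as a limit of solutions of Bellman equations, using nonlinear regularity theory and a global gradient estimate. Then the Ricci mass is compared with the mass of the weight through the B\'ezout estimates of \cite{DPS2}, which use heat-flow smoothing, Bedford-Taylor theory and an induction on mixed integrals. The present argument replaces both parts. Apart from textbook material, it uses only the four classical facts (A)--(D) stated in Section \ref{sec:order}.

Several of its ingredients have a history. Holomorphic $n$-forms built from psh weights are used in this setting by Chen and Zhu \cite{CZ1} and in \cite{DPS1,DPS2}. Zeros of pluri-anticanonical sections are estimated by Mok \cite{Mok} and by Chen and Zhu \cite{CZ2}, who assume finite Ricci mass, and by Liu \cite{Liu} under volume growth and curvature decay conditions. Counting jets is the Poincar\'e-Siegel argument; see \cite{DS} for a recent application to volumes of compact K\"ahler manifolds. Sup-convolution is a standard regularisation (cf.\ \cite{LL}). The second variation argument we apply to it goes back to Frankel \cite{Fr}, and also underlies the work of Greene and Wu \cite{GW,Wu} on Busemann functions.

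\section{A linear bound for the vanishing order}\label{sec:order}

Here we prove Proposition \ref{prop:mass} and Theorem \ref{thm:order}. Manifolds are connected, $\ddc=\sqrt{-1}\partial\dbar$, and $B_R=B(o,R)$. Functions are integrated against $dV=\omega^n/n!$. In holomorphic coordinates we write $dz=dz^1\wedge\dots\wedge dz^n$, and we normalise the metric on $K_X$ so that $|dz|^2\,dV$ is Lebesgue measure. If a Hermitian line bundle has a holomorphic frame of squared norm $e^{-\varphi}$, its curvature is $\ddc\varphi$. In particular $K_X^{-1}$ has curvature $\Ric_\omega$. The bisectional curvature of real tangent vectors $E,T$ is
$$BK(E,T)=\Rm(E,T,T,E)+\Rm(JE,T,T,JE),$$
and $BK\geq0$ implies $\Ric_\omega\geq0$.

We use the following facts about a complete K\"ahler manifold $(X,\omega)$.
\begin{enumerate}[label=(\Alph*)]
\item (Wu \cite{Wu}.) If $BK\geq0$, the Busemann function $b(x)=\lim_{t\to\infty}\big(t-d(x,\gamma(t))\big)$ of a ray $\gamma$ is psh.
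\item (Calabi, Yau \cite{Yau76}.) If $X$ is noncompact and $\Ric_\omega\geq0$, then $X$ has infinite volume.
\item (Li and Schoen \cite{LS}.) If $X$ is noncompact and $\Ric_\omega\geq0$, then for every smooth subharmonic function $h\geq0$, every $t\in(0,1]$ and every $R>0$,
$$\sup_{B_R}h^t\leq\frac{C(n,t)}{\Vol(B_{2R})}\int_{B_{2R}}h^t.$$
\item (H\"ormander's estimate, in Demailly's form \cite[Th\'eor\`eme 5.1]{Dem}.) Let $L$ be a holomorphic line bundle with a possibly singular Hermitian metric whose curvature current is at least $\mu\omega$, where $\mu\geq0$ is continuous. Let $\eta$ be a $\dbar$-closed, square integrable, $L$-valued $(n,1)$-form with compact support in $\{\mu>0\}$. Then $\eta=\dbar\xi$ for some section $\xi$ of $K_X\otimes L$ with $\int_X|\xi|^2\leq\int_{\supp\eta}\mu^{-1}|\eta|^2$.
\end{enumerate}

\subsection{Sup-convolutions}
Let $(X,\omega)$ and $o$ be as in Theorem \ref{thm:main}. Scaling $\omega$ changes neither $\Ric_\omega$ nor the vector spaces $\sH_k$. So we may assume that for some $c>0$,
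\begin{equation}\label{eq:curv}
BK(E,T)\geq c\,|E|^2|T|^2\quad\text{on }B_2.
\end{equation}
Fix holomorphic coordinates $z$ centred at $o$, and put $D_r=\{|z|<r\}$. After dilating $z$, we may assume that the chart contains the full closed ball $\overline D_3$, and that $\overline D_3\subset B_{1/4}$. Our class of normalised functions is
$$\sV:=\Big\{v:X\to[0,\infty)\text{ continuous and psh}~\Big|~v=0\text{ on }D_1,\ \ \max_{\overline D_3}v\geq1\Big\}.$$
The next lemma makes all of these functions strictly psh near $o$, by a uniform amount.

\begin{lemma}\label{lem:sup}
There is $\kappa>0$ such that for every $v\in\sV$, the function
$$u(x):=\max_{y\in B(x,1)}\Big(v(y)+\log\big(1-d(x,y)^2\big)\Big)$$
has the following properties:
\begin{enumerate}
\item $u$ is continuous, and $0\leq u(x)\leq\sup_{B(x,1)}v$.
\item $u$ is psh on $X$.
\item $\ddc u\geq\kappa\omega$ on $D_{1/2}$.
\end{enumerate}
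\end{lemma}

\begin{proof}
We have $e^{u(x)}=\max_{y\in X}e^{v(y)}(1-d(x,y)^2)^+$. Locally in $x$, the maximum may be taken over a fixed compact set. So it is attained and continuous in $x$. Taking $y=x$ shows that $u\geq v\geq0$, and (1) follows.

For (2), fix $x$ and a point $y$ at which the maximum is attained. Let $\gamma:[0,1]\to X$ be a minimising geodesic from $x$ to $y$, possibly constant, and let $P_t$ be parallel transport along $\gamma$ from $x$ to $\gamma(t)$. Let $\alpha$ be any holomorphic disc with $\alpha(0)=x$. Write $\partial_1,\partial_2$ for the derivatives in the real and imaginary parts of its parameter $\zeta$, and set $E(t)=P_t\,\partial_1\alpha(0)$. Choose a small holomorphic disc $\beta$ with $\beta(0)=y$ and $\partial_1\beta(0)=E(1)$. For small $\zeta$, the path
$$\gamma_\zeta(t)=\exp_{\gamma(t)}P_t\Big((1-t)\exp_x^{-1}\alpha(\zeta)+t\,P_1^{-1}\exp_y^{-1}\beta(\zeta)\Big)$$
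joins $\alpha(\zeta)$ to $\beta(\zeta)$. Its energy $\sE(\zeta)=\int_0^1|\gamma_\zeta'|^2\,dt$ is smooth in $\zeta$. It is at least $d(\alpha(\zeta),\beta(\zeta))^2$, and $\sE(0)=d(x,y)^2<1$. Hence
\begin{equation}\label{eq:support}
u(\alpha(\zeta))\geq v(\beta(\zeta))+\log(1-\sE(\zeta)),\quad\text{with equality at }\zeta=0.
\end{equation}

The two variation fields of $\gamma_\zeta$ at $\zeta=0$ are $E$ and $JE$. Both are parallel, so the first and second variation formulas give $d\sE(0)=0$ and, with $\Delta=\partial_1^2+\partial_2^2$,
$$\Delta\sE(0)=-2\int_0^1BK(E,\gamma')\,dt.$$
There are no boundary terms because $\partial_2\alpha=J\partial_1\alpha$ and $\nabla J=0$ imply $\nabla_1\partial_1\alpha+\nabla_2\partial_2\alpha=0$, and likewise for $\beta$. Now average \eqref{eq:support} over $|\zeta|=r$. Since $v\circ\beta$ is subharmonic,
\begin{equation}\label{eq:laplace}
\begin{split}
\liminf_{r\to0}\frac4{r^2}\Big(\frac1{2\pi}\int_0^{2\pi}u(\alpha(re^{i\theta}))\,d\theta-u(x)\Big)
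&\geq\frac{-\Delta\sE(0)}{1-\sE(0)}\\
&\geq2\int_0^1BK(E,\gamma')\,dt\geq0.
\end{split}
\end{equation}
The left side is the lower generalised Laplacian of $u\circ\alpha$ at $0$. A continuous function of one complex variable for which this quantity is everywhere nonnegative is subharmonic. (This is Blaschke's criterion: after adding $\epsilon|\zeta|^2$ and subtracting a harmonic function, there can be no interior maximum.) As $x$ and $\alpha$ were arbitrary, $u$ is psh.

For (3), let $x\in D_{1/2}$. Some point of $\overline D_3\subset B(x,1/2)$ has $v\geq1$, so $u(x)\geq1+\log(3/4)>0$. Since $v=0$ on $D_1$, the point $y$ lies outside $D_1$. Therefore
$$|\gamma'|=d(x,y)\geq\delta:=d(D_{1/2},X\setminus D_1)>0.$$
As $\gamma$ stays in $B_2$, \eqref{eq:curv} shows that the left side of \eqref{eq:laplace} is at least $2c\delta^2|\partial_1\alpha(0)|^2$. On the other hand $\Delta|z\circ\alpha|^2(0)\leq C|\partial_1\alpha(0)|^2$, where $C$ depends only on the metric in the chart. By the same criterion, $u-(2c\delta^2/C)|z|^2$ is psh on $D_{1/2}$. This gives (3), with $\kappa$ independent of $v$.
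\end{proof}

\subsection{Constructions of holomorphic sections}
We use (D) twice, both times in the following standard form.

\begin{lemma}\label{lem:ext}
Let $(X,\omega)$ be a complete K\"ahler manifold, and let $W=\{|w|<r\}$ be a coordinate ball centred at $x$ and relatively compact in its chart. Let $\chi\in C_c^\infty(W)$ satisfy $0\leq\chi\leq1$, with $\chi=1$ near $x$. Then there is a constant $A$ with the following property.

Suppose $L$ is a holomorphic line bundle with a continuous Hermitian metric whose curvature current is nonnegative on $X$ and at least $A\omega$ on $W$. Then for every $\tau\in H^0(W,K_X\otimes L)$ there is $\sigma\in H^0(X,K_X\otimes L)$ with
$$\sigma(x)=\tau(x)\quad\text{and}\quad\int_X|\sigma-\chi\tau|^2\leq A\int_{\supp d\chi}|\tau|^2.$$
\end{lemma}

\begin{proof}
The function $\psi=n\chi\log(|w|^2/r^2)$, extended by zero, is nonpositive, psh near $x$, and smooth elsewhere. Choose $A\geq\sup|\dbar\chi|^2$ such that $\ddc\psi\geq-(A-1)\omega$. Let $\mu:X\to[0,1]$ be continuous, supported in $W$, and equal to $1$ on $\supp\chi$. The metric of $L$ multiplied by $e^{-\psi}$ has curvature at least $\mu\omega$. By (D), we can solve $\dbar\xi=\dbar\chi\wedge\tau$ with
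$$\int_X|\xi|^2\leq\int_X|\xi|^2e^{-\psi}\leq\int_X|\dbar\chi\wedge\tau|^2e^{-\psi}\leq C\int_{\supp d\chi}|\tau|^2.$$
Here $C$ is independent of $L$ and $\tau$, because $\psi$ is bounded on $\supp d\chi$. Increase $A$ so that $A\geq C$. Near $x$, the section $\xi$ is holomorphic and $|\xi|^2|w|^{-2n}$ is integrable, so $\xi(x)=0$. Take $\sigma=\chi\tau-\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
Let $\rho_k=\sum_j|\sigma_j|^2$, where $(\sigma_j)$ is a finite or countable orthonormal basis of $\sH_k$. Then $\int_X\rho_k=\dim\sH_k$, and $|\sigma|^2\leq\rho_k\int_X|\sigma|^2$ for all $\sigma\in\sH_k$. By Fatou's lemma, it is enough to prove that at each point $x$,
\begin{equation}\label{eq:bergman}
\liminf_{k\to\infty}k^{-n}\rho_k\,dV\geq\frac{\Ric_\omega^n}{(2\pi)^n\,n!}.
\end{equation}
We may assume that $\Ric_\omega>0$ at $x$, since otherwise the right side vanishes. Choose coordinates $w$ centred at $x$ and a holomorphic frame $\mathbf e$ of $K_X^{-1}$ with
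$$|\mathbf e|^2=e^{-\varphi},\qquad\varphi=|w|^2+O(|w|^3).$$
Then $\Ric_\omega^n=2^nn!\,d\lambda$ at $x$, where $d\lambda$ is Lebesgue measure in $w$. Take $W$ and $\chi$ as in Lemma \ref{lem:ext}, with $W$ so small that $\Ric_\omega>0$ and $\varphi\geq|w|^2/2$ on $\overline W$.

For large $k$, the lemma applies to $L=K_X^{-(k+1)}$ and $\tau=dw\otimes\mathbf e^{k+1}$. Here $|\tau|^2dV=e^{-(k+1)\varphi}d\lambda$. Thus $\int_{\supp d\chi}|\tau|^2$ decays exponentially in $k$, while rescaling $w$ by $\sqrt{k+1}$ and dominated convergence give $\int_X|\chi\tau|^2=(1+o(1))(\pi/k)^n$. We obtain $\sigma\in\sH_k$ with
$$|\sigma|^2dV=d\lambda\ \text{ at }x,\qquad\int_X|\sigma|^2=(1+o(1))(\pi/k)^n.$$
So the left side of \eqref{eq:bergman} is at least $\pi^{-n}d\lambda$ at $x$, as required.
\end{proof}

From now on, we return to the hypotheses of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:forms}
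There are an integer $q\geq1$ and a constant $C_0$ such that for every $v\in\sV$, some $s\in H^0(X,K_X)$ satisfies $s(o)=dz$ and
$$\int_{B_{2R}}|s|^2\leq C_0\exp\Big(q\sup_{B_{3R}}v\Big)\quad\text{for all }R\geq1.$$
\end{lemma}

\begin{proof}
Fix $\chi$ and $A$ as in Lemma \ref{lem:ext} for $W=D_{1/2}$, and fix an integer $q\geq A/\kappa$. Given $v$, let $u$ be as in Lemma \ref{lem:sup}. Apply Lemma \ref{lem:ext} to $\tau=dz$ and the trivial bundle with metric $e^{-qu}$. Since $u\geq0$, the resulting form $s$ satisfies
$$\int_X|s|^2e^{-qu}\leq2(A+1)\int_{D_{1/2}}|dz|^2=:C_0.$$
Finally, $u\leq\sup_{B_{3R}}v$ on $B_{2R}$ when $R\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}
We measure the slowest growth possible in $\sV$ by
$$M(R):=\inf_{v\in\sV}\,\sup_{B_R}v,\qquad R\geq1.$$

\begin{lemma}\label{lem:growth}
We have $M(R)\leq C_1R$ for some constant $C_1$, and $M(R)\to\infty$ as $R\to\infty$.
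\end{lemma}

\begin{proof}
Let $b$ be the Busemann function of a ray $\gamma$ from $o$, and put $b_r=\max_{\overline D_r}b$. The function $b$ is $1$-Lipschitz, and psh by (A). Since $b(\gamma(t))=t$, it is not constant on $D_3$, and the maximum principle gives $b_3>b_1\geq b(o)=0$. Hence $(b-b_1)^+/(b_3-b_1)$ belongs to $\sV$, and $M(R)\leq R/(b_3-b_1)$.

Next, let $v\in\sV$ and take $s$ from Lemma \ref{lem:forms}. As $\ddc\log|s|^2\geq\Ric_\omega\geq0$, the function $|s|^2$ is subharmonic. Applying (C) to it and taking the infimum over $v$, we get
$$|dz|^2(o)\,\Vol(B_{2R})\leq C(n,1)\,C_0\,e^{qM(3R)}.$$
The left side tends to infinity by (B).
\end{proof}

We claim that Theorem \ref{thm:order} holds with $N=2q$. Suppose, to the contrary, that a nonzero $\sigma\in\sH_k$ has
$$m:=\ord_o\sigma\geq2q(k+1).$$
Below, $C$ denotes positive constants which may depend on $\sigma$ and $k$, but not on $v\in\sV$ or $R\geq1$.

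Given $v\in\sV$, take $s$ from Lemma \ref{lem:forms}. Then $f=\sigma s^k$ is a holomorphic function on $X$ which vanishes to order exactly $m$ at $o$. Set
$$a=\max_{\overline D_1}|f|,\qquad\tilde v=\frac1m\log^+\frac{|f|}a.$$
The Schwarz lemma on complex lines through the origin gives $\max_{\overline D_3}|f|\geq3^ma$. Since $\log3>1$, it follows that $\tilde v\in\sV$. Moreover, because $s(o)=dz$, the leading homogeneous term $f_m$ of the Taylor series of $f$ at $o$ depends only on $\sigma$. So Cauchy's estimate gives a lower bound independent of $v$:
\begin{equation}\label{eq:lower}
a\geq\max_{\overline D_1}|f_m|>0.
\end{equation}

To bound $f$ from above, observe that
$$|f|^{2/(k+1)}=\big(|\sigma|^2\big)^{1/(k+1)}\big(|s|^2\big)^{k/(k+1)}\leq|\sigma|^2+|s|^2.$$
Apply (C) with $h=|f|^2$ and $t=1/(k+1)$. Using $\Vol(B_{2R})\geq\Vol(B_2)$, then $\int_X|\sigma|^2<\infty$, Lemma \ref{lem:forms} and $v\geq0$, we find
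\begin{equation}\label{eq:upper}
\sup_{B_R}|f|^{2/(k+1)}\leq C\int_{B_{2R}}\big(|\sigma|^2+|s|^2\big)\leq C\exp\Big(q\sup_{B_{3R}}v\Big).
\end{equation}
Taking logarithms in \eqref{eq:upper} and using \eqref{eq:lower},
$$M(R)\leq\sup_{B_R}\tilde v\leq\frac{q(k+1)}{2m}\sup_{B_{3R}}v+C\leq\frac14\sup_{B_{3R}}v+C.$$
The infimum over $v\in\sV$ gives $M(R)\leq\frac14M(3R)+C$ for all $R\geq1$. Fix this $C$, iterate $j$ times, and use the first part of Lemma \ref{lem:growth}:
$$M(R)\leq4^{-j}M(3^jR)+2C\leq(3/4)^jC_1R+2C.$$
Letting $j\to\infty$ shows that $M(R)\leq2C$ for all $R\geq1$, which contradicts the second part of Lemma \ref{lem:growth}. This proves Theorem \ref{thm:order}, and with it Theorems \ref{thm:main} and \ref{thm:pi1}.\qed

\end{document}
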